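# A short proof of the attractor theorem for differentially positive systems on Lie groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** A theorem of Mostajeran and Sepulchre concerns flows on Lie groups that contract an invariant cone field of rank $k$ and preserve an involutive distribution inside the cones. It asserts that if the flow has bounded growth along the distribution, then one integral manifold attracts all trajectories. We give an elementary proof, consisting of an induction on a single scalar followed by the Arzelà–Ascoli theorem. The growth bound has to be uniform in the initial point: an example on the cylinder shows that the statement fails under the pointwise bound with which it was printed. For left-invariant distributions, we prove that the pointwise bound does suffice.

## 1. Introduction

A linear map that sends a cone into its interior has a dominant invariant subspace. For convex cones this is Perron–Frobenius theory, and for cones of rank $k$ it is a theorem of Fusco and Oliva [7]. Differential positivity, introduced by Forni and Sepulchre [6], imposes the same condition on the linearization of a nonlinear flow. Forni [5, Theorem 5] used the Hilbert metric to study attraction to a curve in compact regions. Mostajeran and Sepulchre [10, Section 3.6] passed to cone fields of rank $k$ on Lie groups, where the curve becomes an integral manifold of a distribution. Their theorem, restated for homogeneous spaces in [11], is the subject of this paper.

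The proof in [10] applies the Fusco–Oliva theorem to the linearized flow at each time separately and compares the two resulting components of a tangent vector. That route needs further work, since the splitting changes with time and eigenvalues do not bound the norm of a non-normal map. One could appeal instead to the theory of dominated splittings, where the passage from cone invariance to exponential separation is well known [2, 3, 9, 12].

Neither tool is needed, because the dominant distribution is given in advance. Take a vector $u$ that stays outside the cone, and add a multiple $cw$ of a dominant vector large enough to bring it inside. Each contraction of the cone lets us reduce $c$ by a fixed factor, and this forces $u$ to decay relative to $w$. Tracking such a coefficient is a classical device for convex cones, going back at least to Birkhoff [1], and we use it without convexity. The ideas of adding a dominant vector and of transporting a curve by the flow both appear in [5, 10].

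### 1.1. Contributions

The first contribution is a self-contained proof of the attractor theorem, given in Lemma 2.1 and Theorem 3.1. It uses no eigenvalues, invariant splittings or projective metrics. It also shows that the limit sets lie in the integral manifold itself, not merely in its closure.

The second contribution is a correction, since the statement printed in [10] is false in general. Theorem 3.1 differs from it in two respects.

- The growth bound is taken to be uniform in the initial point. Section 4.1 gives a counterexample to the pointwise version.
- One trajectory is assumed bounded for the distance measured inside the region. This is automatic for compact regions and for regions with Lipschitz boundary (Remark 1).

The third contribution is that neither change is needed for left-invariant distributions in open or compact regions (Proposition 4.1). The distributions in the consensus applications of [10] are left-invariant.

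We leave two cases undecided for distributions that are not left-invariant. One is the pointwise bound in an open region across whose boundary the vector field is smooth. The other is a non-closed region in which every trajectory is unbounded for the inner distance.

### 1.2. Paper organization

After fixing notation, we prove the linear estimate in Section 2 and the attractor theorem in Section 3. Section 4 treats the pointwise growth condition and is not used in the main proof.

### 1.3. Mathematical preliminaries and notation

Let $\Sigma:\dot g=f(g)$ be a smooth system on an $n$-dimensional Lie group $G$, with flow $\psi_t$. For $v\in T_gG$ we write $v_t=d\psi_t|_g\,v$. Tangent spaces are identified with the Lie algebra $\mathfrak g$ by left translation. A left-invariant Finsler metric is comparable to any left-invariant Riemannian metric, so we use one of the latter, with norm $|\cdot|$ and distance $d$.

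#### 1.3.1. Regions

Throughout, $S\subseteq G$ is a bounded, connected, forward invariant region. Its closure $\bar S$ is compact because $d$ is complete. As in [5], a region need not be open. Connectedness means that any two points are joined by a Lipschitz curve in $S$; the proof in [10] uses smooth curves. We write $d_S$ for the infimum of the lengths of such curves.

#### 1.3.2. Cones of rank $k$ and differential positivity

A *cone of rank $k$* is a closed set $\mathcal C\subset\mathfrak g$, stable under all real scalings, that contains a subspace of dimension $k$ and none of dimension $k+1$. It defines a left-invariant cone field. We exclude the trivial cases $k=0$ and $k=n$.

The system is *uniformly strictly differentially positive* in $S$ if there are $T>0$ and a cone $\mathcal C_\epsilon$ with $\mathcal C_\epsilon\setminus\{0\}\subset\operatorname{int}\mathcal C$ such that, at every point of $S$,

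$$
d\psi_t\,\mathcal C\subseteq\mathcal C\quad(t\ge0),\qquad d\psi_t\,\mathcal C\subseteq\mathcal C_\epsilon\quad(t\ge T).
$$

The closed cones $\mathcal C_\epsilon$ and $\overline{\mathfrak g\setminus\mathcal C}$ meet only at $0$. By compactness and scaling, there is therefore $\eta\in(0,1)$ such that

$$
x\in\mathcal C_\epsilon,\quad y\notin\mathcal C\quad\Longrightarrow\quad |x-y|>\eta\max\{|x|,|y|\}. \tag{1.1}
$$

In particular,

$$
x\in\mathcal C_\epsilon,\quad |z|\le\eta|x|\quad\Longrightarrow\quad x+z\in\mathcal C. \tag{1.2}
$$

#### 1.3.3. Dominant distributions

We call a smooth involutive distribution $\mathcal D$ of rank $k$ on $G$ *dominant* if

$$
\mathcal D_g\setminus\{0\}\subset\operatorname{int}\mathcal C,\qquad d\psi_t|_g\,\mathcal D_g=\mathcal D_{\psi_t(g)}\qquad(g\in S,\ t\ge0).
$$

Its *leaves* are its maximal connected integral manifolds. By the Frobenius theorem [8], the leaves partition $G$. Moreover, every point has a neighborhood carrying a submersion to $\mathbb R^{n-k}$ whose level sets are connected integral manifolds.

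A leaf $\mathcal N$ is an *attractor* if $d(\psi_t(g),\mathcal N)\to0$ for every $g\in S$. Connectedness of $\mathcal N$ matters here, since a dense countable union of leaves attracts everything.

The growth condition has a pointwise and a uniform form:

$$
\limsup_{t\to\infty}|w_t|<\infty\quad\text{for each } g\in S,\ w\in\mathcal D_g; \tag{P}
$$

$$
\limsup_{t\to\infty}\ \sup\{|w_t| : g\in S,\ w\in\mathcal D_g,\ |w|=1\}<\infty. \tag{U}
$$

The theorem printed in [10] asserts that a dominant distribution satisfying (P) has an attracting leaf.

## 2. Contraction transverse to a dominant distribution

From now on, $\Sigma$ is uniformly strictly differentially positive in $S$ and $\mathcal D$ is dominant. Note that $\mathcal D_g\subseteq\mathcal C_\epsilon$ at every point of the forward invariant set $\psi_T(S)$.

**Lemma 2.1.** *There are $C,\lambda>0$, depending only on $\eta$ and $T$, with the following property. Let $g\in\psi_T(S)$, $v\in T_gG$ and $t\ge T$, and let $w\in\mathcal D_g$ be a unit vector. Then some $u\in v+\mathcal D_g$ satisfies*

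$$
|u|\le\eta^{-1}|v|,\qquad |u_t|\le Ce^{-\lambda t}\,|v|\,|w_t|.
$$

*Proof.* If $v\in\mathcal D_g$, take $u=0$. Otherwise $d\psi_t(\mathcal D_g+\mathbb Rv)$ has dimension $k+1$, so it contains a vector outside $\mathcal C$. That vector is not in $\mathcal D$, so rescaling it gives $u\in v+\mathcal D_g$ with $u_t\notin\mathcal C$. By positivity, $u_s\notin\mathcal C$ for all $s\in[0,t]$. Applying (1.1) to $x=u-v$ and $y=u$ gives $|u|\le\eta^{-1}|v|$.

Divide $[0,t]$ into $N=\lfloor t/T\rfloor$ equal steps, each of length at least $T$. Let $u^j,w^j$ be the images of $u,w$ after $j$ steps. We claim that

$$
u^j+c_jw^j\in\mathcal C,\qquad\text{where } c_j=\eta^{-1}(1-\eta^2)^j|u|.
$$

For $j=0$ this is (1.2). If it holds for some $j<N$, then strict positivity gives

$$
z=u^{j+1}+c_jw^{j+1}\in\mathcal C_\epsilon .
$$

By (1.1) with $x=-c_jw^{j+1}$ and $y=u^{j+1}$, we have $|z|>\eta c_j|w^{j+1}|$. Hence (1.2) gives $z-\eta^2c_jw^{j+1}\in\mathcal C$, which is the claim for $j+1$.

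At the last step, $z=u_t+c_{N-1}w_t$ lies in $\mathcal C_\epsilon$ while $u_t\notin\mathcal C$. So (1.1) gives $\eta|u_t|<c_{N-1}|w_t|$, and therefore

$$
|u_t|\le\eta^{-3}(1-\eta^2)^{t/T-2}\,|v|\,|w_t|. \qquad\square
$$

## 3. Convergence to an integral manifold

Under a uniform growth bound, the lemma says that transported curves keep bounded length while becoming tangent to $\mathcal D$. Their limits must then lie in leaves.

**Theorem 3.1.** *Let $\Sigma$ be uniformly strictly differentially positive with respect to a left-invariant cone field of rank $k$ in a bounded, connected, forward invariant region $S\subseteq G$. Let $\mathcal D$ be a dominant distribution satisfying (U). Suppose that some trajectory is bounded for $d_S$, as is always the case when $S$ is compact. Then a unique leaf $\mathcal N$ of $\mathcal D$ contains the $\omega$-limit sets of all trajectories from $S$. In particular, $\mathcal N$ is an attractor.*

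*Proof.* Write $v_t=u_t+(v-u)_t$ with $u$ as in Lemma 2.1, so that $v-u\in\mathcal D_g$ and $|v-u|\le(1+\eta^{-1})|v|$. By (U), there is a constant $K$ such that, for all sufficiently large $t$,

$$
|v_t|\le K|v|,\qquad \operatorname{dist}(v_t,\mathcal D)\le Ke^{-\lambda t}|v|, \tag{3.1}
$$

uniformly over tangent vectors based in $\psi_T(S)$. Since $d\psi_T$ is bounded on $\bar S$, the same holds on $S$ with a larger $K$.

Let $g_0$ have a $d_S$-bounded trajectory, choose $q\in\omega(g_0)$, and let $\mathcal N$ be the leaf through $q$. Consider any $g\in S$ and any limit point $p=\lim\psi_{t_j}(g)$, where $t_j\to\infty$. Choose $s_j\ge t_j$ with $\psi_{s_j}(g_0)\to q$. Join $g$ to $\psi_{s_j-t_j}(g_0)$ by a curve $\gamma_j:[0,1]\to S$ of speed at most $L$, with $L$ independent of $j$.

The curves $\sigma_j=\psi_{t_j}\circ\gamma_j$ lie in the compact set $\bar S$. By (3.1), for large $j$ they satisfy

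$$
|\sigma_j'|\le KL,\qquad \operatorname{dist}(\sigma_j',\mathcal D)\le KLe^{-\lambda t_j}
$$

almost everywhere. By the Arzelà–Ascoli theorem, a subsequence converges uniformly to a curve $\sigma$ from $p$ to $q$.

Near any point $\sigma(s)$, take a Frobenius submersion $\pi$ with bounded differential. Since $d\pi$ vanishes on $\mathcal D$, the derivatives $(\pi\circ\sigma_j)'$ tend to zero uniformly on an interval around $s$. Hence $\pi\circ\sigma$ is constant there. The leaf through $\sigma(s)$ is thus locally constant in $s$, and so $p\in\mathcal N$.

Distinct leaves are disjoint, which gives uniqueness. Finally, a trajectory in the compact set $\bar S$ approaches its $\omega$-limit set, so $\mathcal N$ is an attractor. $\square$

**Remark 1.** The condition on $d_S$ holds if $S$ has finite $d_S$-diameter, for instance if it has Lipschitz boundary. It also holds if $S$ is open and some trajectory has compact closure in $S$, since $d_S$ is then continuous.

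If $S$ is compact, take a minimal nonempty compact forward invariant set $\Lambda\subseteq S$ and a point $g_0\in\Lambda$. The sets $\{g\in\Lambda:d_S(g_0,g)\le j\}$ cover $\Lambda$ and are closed by Arzelà–Ascoli. By Baire's theorem, one of them contains a nonempty relatively open subset of $\Lambda$. By minimality and compactness, every point of $\Lambda$ reaches that subset within a bounded time. Hence $\Lambda$ is $d_S$-bounded.

**Remark 2.** Smoothness of $f$ outside $S$ was used only to pass from $\psi_T(S)$ to $S$. It is unnecessary if $S$ is open and $\mathcal D\subseteq\mathcal C_\epsilon$ throughout $S$, so vector fields with barriers on $\partial S$ are allowed. For the consensus protocols on the circle in [10, Section 4], $\mathcal D$ is spanned by the vector field $\mathbf 1$. The flow preserves this field, so (U) holds.

## 4. The pointwise growth condition

### 4.1. Example: two equilibria on different spirals

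We show that (P) cannot replace (U) in Theorem 3.1. The mechanism is a pair of equilibria that repel along $\mathcal D$, but too weakly for (P) to detect.

Let $G=(\mathbb R/2\pi\mathbb Z)\times\mathbb R$, with coordinates $(\theta,r)$, and let $\mathcal D$ be spanned by $X=\partial_\theta-r\partial_r$. In $\{r>0\}$ the leaves are the level sets of

$$
\varphi=\theta+\log r\pmod{2\pi}.
$$

Each is a spiral whose closure adds only the circle $r=0$.

Let $\Gamma_0$ be the strip $\{-3<\theta<1,\ |\theta+\log r|<1/4\}$, and let $\Gamma_1$ be its rotation by $\pi$. Choose a smooth nondecreasing function $\alpha$ that vanishes exactly on $(-\infty,-2]$ and equals $1$ on $[-1,\infty)$. On $W=\{|r|<2\}\cup\Gamma_0\cup\Gamma_1$, define

$$
a=1\ \text{ on }\{|r|<2\},\qquad a=\alpha(\theta)\ \text{ on }\Gamma_0,\qquad a=\alpha(\theta-\pi)\ \text{ on }\Gamma_1 .
$$

These definitions agree on overlaps because $1/4+\log2<1$. Locally $a$ depends on $\theta$ alone, and $a'\ge0$. Consider the system

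$$
\dot\theta=a,\qquad \dot r=R:=-r(a+\beta\sin2\varphi),
$$

for which $\dot\varphi=-\beta\sin2\varphi$. We make two choices of $\beta$ and $S$.

1. *A compact region.* Take $\beta=(1-a)/10$, so that $f=X$ on $\{|r|<2\}$. Let $S$ consist of the annulus $0\le r\le1$, the arc $\{(\theta,e^{-\theta}):-2\le\theta\le0\}$, and the rotation of this arc by $\pi$. After a cutoff away from $S$, the field $f$ is smooth on all of $G$.
2. *An open region.* Take $\beta=1/10$ and $S=W\cap\{r>0\}$. Here $f$ is smooth on $S$ with bounded derivative, as allowed in Remark 2.

In both cases $S$ is connected and has finite $d_S$-diameter. It is forward invariant: on the arcs or strips, $\theta$ does not decrease and $\varphi$ does not move away from $0$ or $\pi$, while $r$ decreases at a bounded exponential rate in $\{0<r<2\}$.

*Invariance and growth.* In the coordinates $(\theta,\varphi)$ we have $X=\partial_\theta$, and $\partial_\theta(\beta\sin2\varphi)=0$ at points of $S$. Hence $[X,f]=a'X$ on $S$, including the circle $r=0$ in the first case. It follows that $d\psi_tX=\mu(t)X$, where $\dot\mu=a'\mu$ and $\mu(0)=1$.

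If $a(g)>0$, then $\mu(t)=a(\psi_t(g))/a(g)\le1/a(g)$. If $a(g)=0$, then $\theta$ is constant and $a'=0$ along the trajectory, so $\mu=1$. Thus $\mathcal D$ is invariant and (P) holds.

*Positivity.* On $S$, the derivative $\partial_\theta R$ is bounded and

$$
\partial_rR=-a-\beta(\sin2\varphi+2\cos2\varphi)\le-1/10 .
$$

Indeed, $a=1$ and $\beta\le1/10$ where $r<2$. On the strips, the bracket exceeds $1$ and $a+\beta\ge1/10$.

The variational equation preserves the sign of $\delta\theta$, and the slope $m=\delta r/\delta\theta$ obeys

$$
\dot m=\partial_\theta R+(\partial_rR-a')\,m .
$$

Choose $M$ larger than both $10\sup_S|\partial_\theta R|$ and $\sup_Sr$. Then $|m(0)|\le3M$ implies $|m(t)|\le M+2Me^{-t/10}$. So the system is uniformly strictly differentially positive for the constant cones of rank one

$$
\mathcal C=\{|\delta r|\le3M|\delta\theta|\},\qquad \mathcal C_\epsilon=\{|\delta r|\le2M|\delta\theta|\},
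$$

with $T=10\log2$. Moreover, $\mathcal D\subseteq\mathcal C_\epsilon$ on $S$.

*No attractor.* The points $(-2,e^2)$ and $(\pi-2,e^2)$ are equilibria in $S$, with $\varphi=0$ and $\varphi=\pi$ respectively. No leaf has both in its closure, so no leaf is an attractor.

### 4.2. Left-invariant distributions

The example relies on leaves that spiral together. Cosets of a subgroup stay a fixed distance apart in a right-invariant metric, and for them the printed statement holds. The open case below uses a standard distortion argument; compare [4, Lemma 2.2].

**Proposition 4.1.** *Let $S$ be open or compact, and let $\mathcal D$ be a left-invariant dominant distribution satisfying (P). Then some leaf of $\mathcal D$ is an attractor.*

*Proof.* Replace $S$ by $\psi_T(S)$, so that Lemma 2.1 applies everywhere. Switch to a right-invariant Riemannian metric, which near $\bar S$ changes only constants. The leaves are the cosets $gH$ of a connected Lie subgroup $H$. Right translations by $H$ are isometries that preserve each leaf, so $\rho(g,h)=d(g,hH)$ is a pseudometric.

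For a curve $\gamma$, put $\ell(\gamma)=\int\operatorname{dist}(\gamma',\mathcal D)$. A function that is locally $c$-Lipschitz and locally constant along leaves varies by at most $c\,\ell(\gamma)$ along $\gamma$. To see this at a given parameter value, multiply $\gamma$ on the right by a one-parameter subgroup of $H$ that cancels the component of its velocity in $\mathcal D$. In particular, the endpoints of $\gamma$ are within $\rho$-distance $\ell(\gamma)$.

Let $\nu_t(g)$ be the norm of the map induced by $d\psi_t|_g$ on the quotient spaces $TG/\mathcal D$. Lemma 2.1 gives

$$
\nu_t(g)\le Ce^{-\lambda t}\,|w_t|/|w|\qquad(0\ne w\in\mathcal D_g,\ t\ge T). \tag{4.1}
$$

Since $f(\psi_t(g))=d\psi_t f(g)$, conditions (4.1) and (P) show that every trajectory has finite $\ell$. Hence $\rho(\psi_t(g),p(g))\to0$ for any chosen point $p(g)\in\omega(g)$. It remains to show that $\rho(p(g),p(h))=0$ for all $g,h\in S$, since the leaf $p(g)H$ is then an attractor.

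Suppose $S$ is compact. Each point has a neighborhood in $S$ on which $\nu_t<1/2$ for some $t>0$. A finite cover and submultiplicativity give $\nu_t\to0$ uniformly. Thus $\ell(\psi_t\circ\gamma)\to0$ for a curve $\gamma$ joining $g$ to $h$, as required.

Suppose $S$ is open. Fix $\tau\ge T$ with $Ce^{-\lambda\tau}\le1/4$. Multiplying (4.1) along a trajectory and using (P), we find $K_g\ge1$ such that

$$
\prod_{i<j}\nu_\tau(\psi_{i\tau}(g))\le K_g\,4^{-j}\qquad(j\ge0).
$$

The function $\log\nu_\tau$ is locally Lipschitz on $S$ with a single constant $c$, because $\psi_\tau$ is a diffeomorphism near $\bar S$. It is also locally constant along leaves. Indeed, $\psi_\tau$ induces maps between local leaf spaces, and right translation by $H$ identifies the quotient spaces along a leaf isometrically.

For a curve $\gamma$ in $S$ starting at $g$, the numbers $\ell_j=\ell(\psi_{j\tau}\circ\gamma)$ therefore satisfy

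$$
\ell_{j+1}\le\nu_\tau(\psi_{j\tau}(g))\,e^{c\ell_j}\,\ell_j .
$$

If $cK_g\ell_0\le\log2$, induction gives $e^{c\ell_j}\le2$ and $\ell_j\le K_g2^{-j}\ell_0$ for all $j$. Hence $\rho(p(g),p(h))=0$ for $h$ near $g$, and then for all $h\in S$ by connectedness. $\square$

## 5. Conclusion

The attractor theorem for invariant differential positivity rests on two elementary facts. The gap between a cone and its image forces exponential contraction transverse to a dominant distribution. Curves of bounded length that become tangent to a foliation have their limits in leaves. Uniformity of the growth bound supplies the bound on length. It cannot be dropped in general, but it is not needed when the leaves are the cosets of a subgroup.

## References

[1] G. Birkhoff, *Extensions of Jentzsch's theorem*, Trans. Amer. Math. Soc., 85 (1957), pp. 219–227.

[2] J. Bochi and N. Gourmelon, *Some characterizations of domination*, Math. Z., 263 (2009), pp. 221–231.

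[3] S. Crovisier and R. Potrie, *Introduction to partially hyperbolic dynamics*, lecture notes, ICTP, Trieste, 2015.

[4] B. Deroin and V. Kleptsyn, *Random conformal dynamical systems*, Geom. Funct. Anal., 17 (2007); arXiv:math/0506204.

[5] F. Forni, *Differential positivity on compact sets*, in Proc. 54th IEEE Conference on Decision and Control, 2015; arXiv:1508.04232.

[6] F. Forni and R. Sepulchre, *Differentially positive systems*, IEEE Trans. Automat. Control, 61 (2016), pp. 346–359.

[7] G. Fusco and W. M. Oliva, *A Perron theorem for the existence of invariant subspaces*, Ann. Mat. Pura Appl., 160 (1991), pp. 63–76.

[8] J. M. Lee, *Introduction to Smooth Manifolds*, Springer, New York, 2003.

[9] Z. Lian and Y. Wang, *K-dimensional invariant cones of random dynamical systems in $\mathbb R^n$ with applications*, J. Differential Equations, 259 (2015), pp. 2807–2832.

[10] C. Mostajeran and R. Sepulchre, *Positivity, monotonicity, and consensus on Lie groups*, SIAM J. Control Optim., 56 (2018); arXiv:1804.06068.

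[11] C. Mostajeran and R. Sepulchre, *Monotonicity on homogeneous spaces*, Math. Control Signals Systems, 30 (2018); arXiv:1812.01753.

[12] S. Newhouse, *Cone-fields, domination, and hyperbolicity*, in Modern Dynamical Systems and Applications, Cambridge University Press, 2004, pp. 419–432.
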